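\documentclass[reqno,11pt]{article}
\usepackage[margin=1.25in,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CM}{\mathcal M}
\newcommand{\RC}{\mathrm C}
\newcommand{\RL}{\mathrm L}
\newcommand{\RW}{\mathrm W}
\newcommand{\rd}{\mathrm d}
\newcommand{\de}{\,\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\nsig}{\overline\sigma}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
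\renewcommand{\ge}{\geqslant}

\title{Flexibility of Steklov eigenvalues via steep corrugations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending work of Bucur and Nahon, Karpukhin and Lagac\'e proved that the
normalised spectrum of a weighted Steklov problem on a manifold with Lipschitz
boundary is a limit of normalised unweighted spectra of nearby subdomains with
the same topology. We give a short and elementary proof. The boundary is
corrugated in a single coordinate direction, so steeply that its original slope
no longer matters, and the eigenvalues are compared directly by the min-max
principle. No extension operator, compactness argument or smoothing of the
domain is needed. The proof covers every integrable density, and the
subdomains are images of the original domain under smooth diffeomorphisms. We
also recover the application to optimal eigenvalue bounds for planar domains
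of fixed topology.
\end{abstract}

\section{Introduction, main results and setting}

\subsection{Optimisation in a fixed topology}

Throughout, $\Omega$ is a bounded connected open set with non-empty Lipschitz
boundary in a complete smooth Riemannian manifold $(\CM,g)$ of dimension
$d\ge2$. By a \emph{density} we mean a non-negative function
$\beta\in\RL^1(\del\Omega)$ with positive integral. To the weighted Steklov
problem
\begin{equation}\label{eq:steklov}
 \begin{cases}
  \Delta_g u=0&\text{in }\Omega,\\
  \del_\nu u=\sigma\beta u&\text{on }\del\Omega
 \end{cases}
\end{equation}
one associates the variational eigenvalues
$0=\sigma_0(\Omega,\beta)\le\sigma_1(\Omega,\beta)\le\dotsb$, defined in
\eqref{eq:minmax} below, and their normalised versions
\[
 \nsig_k(\Omega,\beta)=\sigma_k(\Omega,\beta)\,
 \frac{\int_{\del\Omega}\beta\de A}{\Vol(\Omega)^{1-2/d}}.
\]
The latter do not change when $\beta$ is multiplied by a positive constant. We
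omit $\beta$ from the notation when $\beta\equiv1$. Background on this problem
can be found in the survey \cite{CGGS}.

Among simply connected planar domains, $\nsig_1$ is largest for the disk, by
Weinstock's inequality \cite{W}. With no restriction on the topology, the
supremum of $\nsig_k$ over planar domains is $8\pi k$ \cite{GKL}. Karpukhin and
Lagac\'e \cite[Theorem 1.1]{KL} related the intermediate problem, in which the
number $b$ of boundary components is fixed, to the supremum $\Sigma_k(0,b)$ of
$\nsig_k$ over all Riemannian metrics on a sphere with $b$ holes.

\begin{theorem}\label{thm:planar}
Let $b\ge1$ and $k\ge0$. The supremum of $\nsig_k(\Omega)$ over bounded
Lipschitz domains $\Omega\subset\R^2$ with $b$ boundary components equals
$\Sigma_k(0,b)$. For both planar domains and surfaces, the supremum is the same
whether the boundary is required to be smooth or only Lipschitz.
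\end{theorem}

As observed in \cite{KL}, this and the computation of $\Sigma_1(0,2)$ by Fraser
and Schoen \cite{FS} give the optimal bound for $\nsig_1$ on doubly connected
planar domains.

\subsection{Flexibility of the Steklov spectrum}

Behind Theorem \ref{thm:planar} is the fact that a density can be traded for a
small deformation of the boundary. The purpose of this paper is to give a
simple proof of that fact.

\begin{theorem}\label{thm:flex}
Let $\beta$ be a density on $\del\Omega$. There are domains
$\Omega^\eps\subset\Omega$, $\eps>0$, with Lipschitz boundary and the following
properties.
\begin{enumerate}
 \item The Hausdorff distance between $\del\Omega^\eps$ and $\del\Omega$ tends
 to $0$ as $\eps\to0$.
 \item For all $k\ge0$, we have
 $\nsig_k(\Omega^\eps)\to\nsig_k(\Omega,\beta)$ as $\eps\to0$.
 \item Each $\Omega^\eps$ is the image of $\Omega$ under a smooth
 diffeomorphism of $\CM$. In particular it has the topological type of
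 $\Omega$, and it is smooth if $\Omega$ is.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.5]{KL}, where $\beta$ is assumed to lie in
$\RL^{d-1}(\del\Omega)$ if $d\ge3$ and in $\RL\log\RL(\del\Omega)$ if $d=2$,
and where the third conclusion concerns only the topological type. The
phenomenon was discovered for planar domains by Bucur and Nahon \cite{BN}.

Both \cite{BN} and \cite{KL} start from a smooth boundary and add oscillations
of bounded slope, which multiply the area element by $\beta$. In \cite{KL},
these are built on Voronoi tessellations of $\del\Omega$. The bound on the
slope provides uniformly bounded extension operators, the boundary measures are
shown to converge in the dual of a Sobolev space, and a continuity theorem from
\cite{GKL} is applied. Singular densities are then reached through critical
trace theorems in Lebesgue and Orlicz spaces, and Lipschitz boundaries through
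a smooth exhaustion of $\Omega$ and a second spectral stability theorem.

We give up the bound on the slope, and use parallel corrugations of height about
$\eps$ and width about $\eps^2$. The proof rests on two observations.
\begin{itemize}
 \item For steep corrugations the area element is, to leading order,
 \emph{linear} in the amplitude. The slope of the original boundary is an error
 term, so that boundary need not be smooth. The area grows by a factor of order
 $\eps^{-1}$, which the normalisation cancels.
 \item However steep the corrugations are, the new domain lies between $\Omega$
 and an almost isometric copy of $\Omega$. Test functions can therefore be moved
 in both directions by restriction, and never have to be extended.
\end{itemize}
The only facts about Sobolev spaces used for Theorem \ref{thm:flex} are the
Poincar\'e inequality and a subcritical trace inequality, both on the fixed
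domain $\Omega$.

The individual ingredients have precedents. A zigzag with variable amplitude,
and the comparison of traces along vertical segments, appear in \cite{BN}.
Rescaling a boundary coefficient to compensate for steep oscillations is
familiar from Robin problems, see \cite{CFP,BCFP}. Oscillating graphs in a
chart are studied for Sobolev trace constants in \cite{FBOR,FBS}; there the
steep regime is the degenerate one, in which the area blows up and the constants
tend to zero. Rapid oscillations are used in \cite{L} to make a normalised
invariant Steklov eigenvalue large. Pushing a domain into itself by a map close
to the identity is a device used for the Neumann problem by Burenkov and Davies
\cite{BD}, and Lemma \ref{lem:transplant} is an elementary instance of the
method of transition operators \cite{BL}. Continuity with respect to the
density is known in far greater generality than we need \cite{GKL}. Our
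contribution is to combine these ideas into a direct proof of
Theorem~\ref{thm:flex}, which invokes none of the results just listed.

\begin{remark}
Like \cite[Theorem 1.5]{KL}, Theorem \ref{thm:flex} asserts no bound on the
perimeter of $\Omega^\eps$. For smooth boundaries and smooth positive densities
the constructions of \cite{BN,KL} do keep the perimeter bounded, whereas ours
does not.
\end{remark}

\subsection{Plan of the paper}

Section \ref{sec:conformal} recalls the definition of the eigenvalues and
deduces Theorem \ref{thm:planar} from Theorem~\ref{thm:flex}. The whole proof of
Theorem \ref{thm:flex} is in Section \ref{sec:flex}, which can be read right
after Section~\ref{sec:variational}.

\subsection{Notation}

The Riemannian volume and hypersurface measures are $\rd v$ and $\rd A$, and
\[
 \norm{\nabla u}_\Omega^2=\int_\Omega\abs{\nabla u}^2\de v,\qquad
 \norm{u}_{\del\Omega,\beta}^2=\int_{\del\Omega}u^2\beta\de A.
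\]
Both $f=O(h)$ and $f\ll h$ stand for $\abs f\le Ch$, and $f\asymp h$ stands for
$f\ll h\ll f$. The constant $C$ may depend on data that have been fixed, such as
$\Omega$, the charts and the amplitude $a$ below. It never depends on $\eps$,
$k$, $n$ or a test function.

\section{Variational eigenvalues and conformal maps}\label{sec:conformal}

\subsection{Test functions and variational eigenvalues}\label{sec:variational}

Let $\RC^\infty(\overline\Omega)$ be the space of restrictions to
$\overline\Omega$ of smooth functions on $\CM$. As in \cite{GKL,KL}, we set
\begin{equation}\label{eq:minmax}
 \sigma_k(\Omega,\beta)=\inf_E\sup_{u\in E\setminus\{0\}}R_\beta(u),\qquad
 R_\beta(u)=\frac{\norm{\nabla u}_\Omega^2}{\norm u_{\del\Omega,\beta}^2},
\end{equation}
where $E$ runs over the $(k+1)$-dimensional subspaces of
$\RC^\infty(\overline\Omega)$, and $R_\beta(u)=+\infty$ if the denominator
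vanishes. These numbers are finite, since the measure $\beta\de A$ has infinite
support. For the densities considered in \cite{KL}, problem \eqref{eq:steklov}
has discrete spectrum and \eqref{eq:minmax} lists its eigenvalues. We shall only
use the formula itself.

\subsection{Conformal optimisation}

We follow the strategy of \cite{BN,KL}. Because Theorem \ref{thm:flex} allows
any integrable density, two classical facts about conformal maps suffice.
\begin{itemize}
 \item[(K)] A Riemann surface homeomorphic to a planar domain is conformally
 equivalent to a planar domain (Koebe; see \cite[Chapter III]{AS}).
 \item[(R)] A conformal map from the disk onto the interior of a rectifiable
 Jordan curve extends to a homeomorphism of the closures which is absolutely
 continuous on the circle (Carath\'eodory, F.~and M.~Riesz; see
 \cite[Theorems 2.6 and 6.8]{P}).
\end{itemize}
Note also that \eqref{eq:minmax} is unchanged if the test functions are taken in
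$\RC(\overline\Omega)\cap\RW^{1,2}(\Omega)$. Indeed, the usual approximation of
such a function by elements of $\RC^\infty(\overline\Omega)$, by translation and
mollification in charts, converges both uniformly and in $\RW^{1,2}(\Omega)$.

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Let $(S,g)$ be a sphere with $b$ holes, with Lipschitz boundary. All the
assertions follow if we show that $\nsig_k(S)$ is a limit of normalised
eigenvalues of smooth Euclidean domains with $b$ boundary components.

Apply (K) to the union of $\overline S$ and an open exterior collar. We may then
assume that $S\subset\R^2$ is a bounded domain whose boundary consists of $b$
disjoint rectifiable Jordan curves, and that $g=\rho^2g_0$, where $g_0$ is the
Euclidean metric and $\rho$ is smooth and positive near $\overline S$.

Take one boundary curve and apply (R), after a M\"obius transformation if
necessary, to the side of it that contains $S$. The inverse of the resulting
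map turns this curve into a circle, and is a smooth diffeomorphism near the
other curves. Treating the $b$ curves in turn, we obtain a smooth bounded
domain $D\subset\R^2$ and a homeomorphism
$\varphi:\overline D\to\overline S$, conformal in $D$ and absolutely continuous
on $\del D$. With $\del_s$ the arclength derivative,
$\beta=(\rho\circ\varphi)\abs{\del_s\varphi}$ is therefore a density on
$\del D$.

The map $u\mapsto u\circ\varphi$ is a bijection from
$\RC(\overline S)\cap\RW^{1,2}(S)$ to $\RC(\overline D)\cap\RW^{1,2}(D)$. It
preserves the Dirichlet energy, and
$\int_{\del S}u^2\de A=\int_{\del D}(u\circ\varphi)^2\beta\de s$. Hence
$\nsig_k(S)=\nsig_k(D,\beta)$, where $D$ carries the Euclidean metric. Theorem
\ref{thm:flex} applied to $(D,\beta)$ gives the required smooth domains.
\end{proof}

\section{Flexibility of the spectrum}\label{sec:flex}

We first construct the corrugated domains and compute their area element. We
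then compare their eigenvalues with weighted eigenvalues of $\Omega$. What
remains after that is an approximation of densities on the fixed boundary
$\del\Omega$. Since $\sigma_0=0$, we assume that $k\ge1$.

\subsection{Boundary corrugation}

Call an open set $V\subset\CM$ a \emph{graph chart} if it is relatively compact
in the domain of smooth coordinates $(y,t)\in\R^{d-1}\times\R$ in which
\[
 \Omega\cap V=\{t>\gamma(y)\}\cap V
\]
for some Lipschitz function $\gamma:\R^{d-1}\to\R$. An open subset of a graph
chart is a graph chart. Each point of $\del\Omega$ is the centre of a ball $B$
which is a graph chart and for which $\del B\cap\del\Omega$ has zero area, since
the second condition excludes only countably many radii. Cover $\del\Omega$ by
finitely many such balls $B_1,\dots,B_N$, and put
\[
 U_j=B_j\setminus\bigcup_{i<j}\overline{B_i},\qquad U=\bigcup_jU_j.
\]
The $U_j$ are disjoint graph charts, and $U$ contains almost every point of
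$\del\Omega$. Formulas in coordinates are to be read in each $U_j$ separately.

The area element on the graph $t=f(y)$ of a Lipschitz function is
\begin{equation}\label{eq:area}
 \rd A=\abs{\rd t-\rd f}_g\sqrt{\det g}\de y,
\end{equation}
with $g$ evaluated at $(y,f(y))$. Almost everywhere on $\del\Omega$ we thus have
\[
 \rd A\asymp\rd y\qquad\text{and}\qquad
 w:=\frac{\abs{\rd y_1}_g}{\abs{\rd t-\rd\gamma}_g}\asymp1.
\]

Fix an \emph{amplitude}, that is, a non-negative function $a\in\RC_c^\infty(U)$
which is not identically zero on $\del\Omega$. Let $s_\eps$ be the zigzag
$r\mapsto\eps^{-1}\dist(r,2\eps^2\Z)$, mollified with a non-negative kernel
supported in $[-\eps^3,\eps^3]$. Then
\begin{equation}\label{eq:zigzag}
 0\le s_\eps\le\eps,\qquad\abs{\eps s_\eps'}\le1,\qquad
 \abs{\eps s_\eps'(r)}=1\ \text{ if }\dist(r,\eps^2\Z)>\eps^3.
\end{equation}
Define a corrugation $G_\eps$ and a push $F_\eps$, both equal to the identity
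outside $U$, by
\[
 G_\eps(y,t)=\bigl(y,\,t+s_\eps(y_1)\,a(y,t)\bigr),\qquad
 F_\eps(y,t)=\bigl(y,\,t+\eps\,a(y,t)\bigr).
\]
Extend $a|_{U_j}$ by zero to $\R^d$, and take $\eps$ so small that
$\eps\abs{\del_ta}\le\frac12$. On each vertical line both maps then have
derivative at least $\frac12$, so they are diffeomorphisms of $\R^d$. They fix
every point outside a compact subset of $U_j$, so they preserve $U_j$ and define
diffeomorphisms of $\CM$. They move points by $O(\eps)$, and since $a$ is
smooth,
\begin{equation}\label{eq:isometry}
 (1-C\eps)\,g\le F_\eps^*g\le(1+C\eps)\,g.
\end{equation}

The corrugated domain is $\Omega_{a,\eps}:=G_\eps(\Omega)$. Write
$\alpha(y)=a(y,\gamma(y))$, a non-negative Lipschitz function. In $U_j$, the
domains $\Omega$, $\Omega_{a,\eps}$ and $F_\eps(\Omega)$ are the regions above
the graphs of
\begin{equation}\label{eq:graphs}
 \gamma\ \le\ \gamma+s_\eps(y_1)\alpha\ \le\ \gamma+\eps\alpha
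\end{equation}
respectively, and outside $\supp a$ they coincide. Hence $\Omega_{a,\eps}$ has
Lipschitz boundary, and
\begin{equation}\label{eq:sandwich}
 F_\eps(\Omega)\subset\Omega_{a,\eps}\subset\Omega.
\end{equation}

Let $\beta_\eps$ be $\eps$ times the Jacobian of
$G_\eps:\del\Omega\to\del\Omega_{a,\eps}$. If $\del\Omega_{a,\eps}$ is given the
constant density $\eps$, then for every continuous function $v$
\begin{equation}\label{eq:pullback}
 \norm v_{\del\Omega_{a,\eps},\eps}=\norm{v\circ G_\eps}_{\del\Omega,\beta_\eps}.
\end{equation}

\begin{lemma}\label{lem:area}
The densities $\beta_\eps$ are uniformly bounded, and $\beta_\eps\to aw$ in
$\RL^d(\del\Omega)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Since $\gamma$ and $\alpha$ are Lipschitz, almost everywhere
\[
 \eps\bigl(\rd t-\rd(\gamma+s_\eps(y_1)\alpha)\bigr)
 =-\eps s_\eps'(y_1)\,\alpha\de y_1+O(\eps).
\]
The coefficients of $g$ at $x$ and at $G_\eps(x)$ differ by $O(\eps)$. Applying
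\eqref{eq:area} to the first two graphs in \eqref{eq:graphs} and dividing, we get
\[
 \beta_\eps=\abs{\eps s_\eps'(y_1)}\,aw+O(\eps).
\]
By \eqref{eq:zigzag}, the factor $\abs{\eps s_\eps'(y_1)}$ is at most $1$, and
equals $1$ outside a subset of $\del\Omega$ of area $O(\eps)$.
\end{proof}

\subsection{Continuity of eigenvalues --- moving the boundary}

It is convenient to work with $\tau_k:=\sigma_k^{-1/2}\in(0,\infty]$. We use the
min-max principle in the following form.

\begin{lemma}\label{lem:transplant}
Let $(\Omega_1,\beta_1)$ and $(\Omega_2,\beta_2)$ be domains with densities, and
let $\delta>0$. Suppose that a linear map
$T:\RC^\infty(\overline{\Omega_1})\to\RC^\infty(\overline{\Omega_2})$ satisfies,
for all $u$,
\[
 \norm{\nabla Tu}_{\Omega_2}\le(1+\delta)\norm{\nabla u}_{\Omega_1},\qquad
 \norm u_{\del\Omega_1,\beta_1}\le\norm{Tu}_{\del\Omega_2,\beta_2}
 +\delta\norm{\nabla u}_{\Omega_1}.
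\]
Then $\tau_k(\Omega_1,\beta_1)\le(1+\delta)\,\tau_k(\Omega_2,\beta_2)+\delta$.
\end{lemma}

\begin{proof}
Let $\delta<\tau<\tau_k(\Omega_1,\beta_1)$; if there is no such $\tau$, the
claim is trivial. By \eqref{eq:minmax} there is a $(k+1)$-dimensional space $E$
whose non-zero elements satisfy
$\norm u_{\del\Omega_1,\beta_1}>\tau\norm{\nabla u}_{\Omega_1}$. For these $u$,
\[
 \norm{Tu}_{\del\Omega_2,\beta_2}>(\tau-\delta)\norm{\nabla u}_{\Omega_1}
 \ge\frac{\tau-\delta}{1+\delta}\,\norm{\nabla Tu}_{\Omega_2}.
\]
The strict inequality shows that $T$ is injective on $E$. Testing with $T(E)$
gives $\tau_k(\Omega_2,\beta_2)\ge(\tau-\delta)/(1+\delta)$, and we let $\tau$
increase to $\tau_k(\Omega_1,\beta_1)$.
\end{proof}

\begin{prop}\label{prop:compare}
There is a constant $C$ such that, for small $\eps$ and $\delta=C\sqrt\eps$,
\begin{align*}
 \tau_k(\Omega,\beta_\eps)&\le(1+\delta)\,\tau_k(\Omega_{a,\eps},\eps)+\delta,\\
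 \tau_k(\Omega_{a,\eps},\eps)&\le(1+\delta)\,\tau_k(\Omega,\beta_\eps)+\delta.
\end{align*}
\end{prop}

\begin{proof}
Let $x\in\del\Omega\cap U_j$. By \eqref{eq:graphs}, the points $x$, $G_\eps(x)$
and $F_\eps(x)$ lie in this order on a vertical segment of length
$\eps a(x)$, which is contained in $U_j$ when $\eps$ is small. Its part between
$x$ and $G_\eps(x)$ lies in $\Omega$, and its part between $G_\eps(x)$ and
$F_\eps(x)$ lies in $\Omega_{a,\eps}$. On a vertical segment $I$ with endpoints
$p$ and $q$, the Cauchy--Schwarz inequality gives
\[
 \abs{u(p)-u(q)}^2\le\abs I\int_I\abs{\del_tu}^2\de t.
\]
Apply this to each of the two parts, integrate in $y$, and sum over $j$. We have
$\beta_\eps\de A\ll\rd y$ by Lemma \ref{lem:area}, and
$\abs{\del_tu}^2\de y\de t\ll\abs{\nabla u}^2\de v$. Therefore
\begin{align}
 \norm{u-u\circ G_\eps}_{\del\Omega,\beta_\eps}
 &\ll\sqrt\eps\,\norm{\nabla u}_\Omega
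 &&\text{for }u\in\RC^\infty(\overline\Omega),\label{eq:lowerpart}\\
 \norm{u\circ G_\eps-u\circ F_\eps}_{\del\Omega,\beta_\eps}
 &\ll\sqrt\eps\,\norm{\nabla u}_{\Omega_{a,\eps}}
 &&\text{for }u\in\RC^\infty(\overline{\Omega_{a,\eps}}).\label{eq:upperpart}
\end{align}

For the first inequality, apply Lemma \ref{lem:transplant} with $T$ the
restriction from $\Omega$ to $\Omega_{a,\eps}$. Restriction does not increase
the energy, and the hypothesis on boundary norms follows from
\eqref{eq:pullback} and \eqref{eq:lowerpart}.

For the second, take $Tu=u\circ F_\eps$, which by \eqref{eq:sandwich} sends
functions on $\Omega_{a,\eps}$ to functions on $\Omega$. By
\eqref{eq:isometry} and \eqref{eq:sandwich},
\[
 \norm{\nabla Tu}_\Omega\le(1+O(\eps))\norm{\nabla u}_{F_\eps(\Omega)}
 \le(1+\delta)\norm{\nabla u}_{\Omega_{a,\eps}},
\]
and the hypothesis on boundary norms follows from \eqref{eq:pullback} and
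\eqref{eq:upperpart}.
\end{proof}

\subsection{Continuity of eigenvalues --- changing the density}

Let $q=2d/(d-1)$. On a bounded Lipschitz domain the trace
$\RW^{1,2}(\Omega)\to\RL^q(\del\Omega)$ is bounded, this exponent being
subcritical in every dimension; see \cite[Section 2.4]{N}, applied in charts.
Combined with the Poincar\'e inequality, this gives
\begin{equation}\label{eq:trace}
 \norm{u-m_u}_{\RL^q(\del\Omega)}\ll\norm{\nabla u}_\Omega,
\end{equation}
where $m_u$ is the mean of $u$ over $\Omega$.

\begin{lemma}\label{lem:density}
Let $\beta$ and $\beta_n$ be densities on $\del\Omega$. Suppose that either
\begin{itemize}
 \item[\textup{(a)}] $\beta\in\RL^d(\del\Omega)$ and $\beta_n\to\beta$ in
 $\RL^d(\del\Omega)$, or
 \item[\textup{(b)}] $\beta_n=\min(\beta,n)$.
\end{itemize}
Then $\sigma_k(\Omega,\beta_n)\to\sigma_k(\Omega,\beta)$ and
$\nsig_k(\Omega,\beta_n)\to\nsig_k(\Omega,\beta)$ for every $k$.
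\end{lemma}

\begin{proof}
In both cases $\int\beta_n\de A\to\int\beta\de A$, so it suffices to treat
$\sigma_k$.

(a) Since $\frac1d+\frac2q=1$, H\"older's inequality and \eqref{eq:trace} give
$\norm{u-m_u}_{\del\Omega,\beta}\ll\norm{\nabla u}_\Omega$. As $\beta$ has
positive integral, it follows that
$\abs{m_u}\ll\norm u_{\del\Omega,\beta}+\norm{\nabla u}_\Omega$, and by
\eqref{eq:trace} the same bound holds for $\norm u_{\RL^q(\del\Omega)}$. By
H\"older's inequality again,
\[
 \bigl|\norm u_{\del\Omega,\beta_n}^2-\norm u_{\del\Omega,\beta}^2\bigr|
 \le\delta_n\bigl(\norm{\nabla u}_\Omega^2+\norm u_{\del\Omega,\beta}^2\bigr),
 \qquad\delta_n=C\norm{\beta_n-\beta}_{\RL^d(\del\Omega)}\to0.
\]
For non-constant $u$, this says that $1+1/R_{\beta_n}(u)$ lies between
$(1\pm\delta_n)(1+1/R_\beta(u))$. By \eqref{eq:minmax}, once $\delta_n<1$ the
number $1+1/\sigma_k(\Omega,\beta_n)$ lies between
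$(1\pm\delta_n)(1+1/\sigma_k(\Omega,\beta))$.

(b) Since $\beta_n\le\beta$, we have
$\sigma_k(\Omega,\beta_n)\ge\sigma_k(\Omega,\beta)$. Conversely, let $E$ be a
$(k+1)$-dimensional space on which $R_\beta$ is finite. As $\beta_n\to\beta$ in
$\RL^1(\del\Omega)$, the quadratic forms $\norm\cdot_{\del\Omega,\beta_n}^2$
converge on $E$ to the positive definite form
$\norm\cdot_{\del\Omega,\beta}^2$. Hence
\[
 \limsup_{n\to\infty}\sigma_k(\Omega,\beta_n)
 \le\lim_{n\to\infty}\sup_{E\setminus\{0\}}R_{\beta_n}
 =\sup_{E\setminus\{0\}}R_\beta,
\]
and we take the infimum over $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
First fix an amplitude $a$ and let $\eps\to0$. Lemmas \ref{lem:area} and
\ref{lem:density}(a) give
$\sigma_k(\Omega,\beta_\eps)\to\sigma_k(\Omega,aw)$, so by Proposition
\ref{prop:compare} also $\sigma_k(\Omega_{a,\eps},\eps)\to\sigma_k(\Omega,aw)$.
Moreover,
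\[
 \int_{\del\Omega_{a,\eps}}\eps\de A=\int_{\del\Omega}\beta_\eps\de A
 \longrightarrow\int_{\del\Omega}aw\de A,
\]
and $\Vol(\Omega_{a,\eps})\to\Vol(\Omega)$ by \eqref{eq:isometry} and
\eqref{eq:sandwich}. A constant density has no effect on normalised
eigenvalues, so for every $k$
\begin{equation}\label{eq:limit}
 \nsig_k(\Omega_{a,\eps})=\nsig_k(\Omega_{a,\eps},\eps)
 \longrightarrow\nsig_k(\Omega,aw).
\end{equation}

Now let $\beta$ be any density and let $n\ge1$. We make three successive choices,
each of which changes $\nsig_1,\dots,\nsig_n$ by less than $1/n$.
\begin{itemize}
 \item By Lemma \ref{lem:density}(b), replace $\beta$ with a bounded density
 $\beta'$.
 \item Since $w\asymp1$ and the open set $U$ contains almost all of
 $\del\Omega$, the bounded non-negative function $\beta'/w$ is a limit of
 amplitudes in $\RL^d(\del\Omega)$. By Lemma \ref{lem:density}(a), replace
 $\beta'$ with $a_nw$ for some amplitude $a_n$.
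 \item By \eqref{eq:limit}, replace $(\Omega,a_nw)$ with the unweighted domain
 $\Omega_{a_n,\eps_n}$. Take $\eps_n$ so small that, in addition, the
 corresponding corrugation moves no point by more than $1/n$.
\end{itemize}
The Lipschitz domain $\Omega_{a_n,\eps_n}\subset\Omega$ is the image of $\Omega$
under a smooth diffeomorphism of $\CM$, its boundary is within Hausdorff
distance $1/n$ of $\del\Omega$, and
\[
 \abs{\nsig_k(\Omega_{a_n,\eps_n})-\nsig_k(\Omega,\beta)}<\frac3n
 \qquad\text{for all }k\le n.
\]
The family $\Omega^\eps:=\Omega_{a_n,\eps_n}$, where $n=\lceil1/\eps\rceil$, has
the three stated properties.
\end{proof}

\end{document}
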